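\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathcal]{euscript}

\newcommand{\Met}{\operatorname{\bf Met}}
\newcommand{\SMet}{\Sigma\text{-}\mathbf{Met}}
\newcommand{\id}{\operatorname{id}}
\newcommand\ck{\mathcal{K}}
\newcommand\cv{\mathcal{V}}
\newcommand\N{\mathbb{N}}
\newcommand\var{\varepsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Varieties of quantitative algebras]{A Short Proof of the Characterization of Varieties of Quantitative Algebras}
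\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek proved that a metric-enriched category is equivalent to a variety of quantitative algebras iff it has reflexive coequalizers, effective subcongruences and a subvarietal generator. We give a short, self-contained proof. The generator turns every object into a quantitative algebra, and one reflexive coequalizer shows that every algebra whose metric is detected by morphisms into these algebras is isomorphic to one of them. This removes the need for the density theorem, the completeness theorem, the factorization system and the Birkhoff Variety Theorem on which the original proof rests. Without effectivity, the same argument characterizes the classes of quantitative algebras closed under products and subalgebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Quantitative algebras, due to Mardare, Panangaden and Plotkin \cite{MPP16,MPP17}, are algebras on metric spaces whose operations are nonexpanding. Their varieties are presented by equations $t=_\var t'$, which bound the distance of two terms by $\var$. Ad\'amek \cite[Theorem 5.10]{A1} found the metric counterpart of Lawvere's description \cite{L} of classical varieties: up to equivalence, varieties of quantitative algebras are the metric-enriched categories having reflexive coequalizers, effective subcongruences and a subvarietal generator. Our purpose is to prove this theorem, with unchanged hypotheses, directly from the definitions (Theorem \ref{T:main}).

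The proof of sufficiency in \cite{A1} depends on four results. The finite copowers of the generator are shown to be dense. A theorem of \cite{A2} then yields all weighted limits and colimits. These are used to construct a factorization system. Finally, the quantitative Birkhoff Variety Theorem is applied, after closure under products, subalgebras and homomorphic images has been verified in turn. For necessity, colimits of subcongruences are shown to commute with finite products of metric spaces and to be created by the forgetful functor. We use none of these results.

Our main tool is the following notion. A class of algebras \emph{separates} an algebra $A$ if the distance of any two elements of $A$ is the supremum of the distances of their images under morphisms into that class. A subvarietal generator $G$ of $\ck$ makes each hom-space $\ck(G,K)$ an algebra $EK$, and one reflexive coequalizer shows that \emph{every algebra separated by the algebras $EK$ is isomorphic to one of them} (Proposition \ref{P:sep}). We apply this twice. An algebra $A$ satisfying all equations valid in the algebras $EK$ is a homomorphic image of one of them. The first application shows that the corresponding kernel diagram comes from $\ck$. Effectivity then embeds $A$ into some $EL$, and the second application concludes the proof.

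As a by-product we obtain a characterization of prevarieties of quantitative algebras (Corollary \ref{C:pre}).

\vspace{4mm}

\textbf{Related work}

The theorem and the categorical concepts in it are taken from \cite{A1}, which contains the only earlier proof we know of. From that proof we keep the functor $E$ (modelled on Lawvere's \cite{L}), the lifting argument of Lemma \ref{L:gen} (see also \cite{AR}), the argument identifying subregular epimorphisms with surjections, and the pseudometric of a subcongruence. All of these are proved below.

The plan of reaching a class closed under products and subalgebras first, and using effectivity afterwards, is well known for classical algebras (see Pedicchio and Vitale \cite{PV}) and for ordered ones (Kurz and Velebil \cite{KV}). The coequalizer of Proposition \ref{P:sep} is a variant of the one in the proof of Beck's theorem \cite[VI.7]{M}. Pseudometrics serve as congruences in \cite{MPP17} and in the work of Hino \cite{H}. Step (a) in the proof of Theorem \ref{T:main} is Birkhoff's classical argument with terms. What we add is Proposition \ref{P:sep}, proved without any limits in $\ck$, the direct proof of Proposition \ref{P:ff}, and the resulting shortening.

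\section{Subcongruences and Pseudometrics}\label{sec2}

In this section we recall subregular epimorphisms and subcongruences from \cite{A1}, and collect the elementary facts about algebras needed later.

\begin{assump}\label{A:met}
Metrics and pseudometrics may take the value $\infty$, and $\sup\emptyset=0$. The letters $\var$, $\var'$ stand for real numbers $\geq 0$. We write $\Met$ for the category of metric spaces and nonexpanding maps. Its hom-sets carry the supremum metric, and finite products carry the maximum metric. A set is identified with the space in which distinct points have distance $\infty$, and $|M|$ is the set of points of a space $M$.

All categories are \emph{metric-enriched}: hom-sets are metric spaces and composition is nonexpanding in each variable. A functor is \emph{fully faithful} if it is an isometric bijection on hom-spaces, and an \emph{equivalence} if it is also essentially surjective. A morphism $e$ is a \emph{quotient} if $d(u\cdot e,v\cdot e)=d(u,v)$ for all parallel pairs $u,v$ composable with it. Quotients are epic. As in \cite{A1}, ordinary limits and colimits are understood to be conical. In particular, coequalizers are quotients.
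\end{assump}

\begin{defi}[\cite{A1}]\label{D:basic}
(1) A \emph{basic diagram} $D$ on an object $X$ consists of pairs $l_\var,r_\var\colon D_\var\to X$, one for each $\var$, and of a chain of connecting morphisms $D_\var\to D_{\var'}$ ($\var\leq\var'$) of which both $(l_\var)$ and $(r_\var)$ are cocones.

(2) A morphism $f\colon X\to Y$ is \emph{compatible} with $D$ if
\begin{equation}
d(f\cdot l_\var,f\cdot r_\var)\leq\var\qquad\text{for all }\var.\tag{COM}
\end{equation}
A \emph{colimit map} of $D$ is a compatible quotient through which every compatible morphism factorizes. Colimit maps of basic diagrams are called \emph{subregular epimorphisms}.
\end{defi}

This spells out the weighted colimit used in \cite{A1}. Its weight assigns a point to $X$ and a pair of points of distance $\var$ to $D_\var$, so the weighted cocones with vertex $Y$ form the space of compatible morphisms $X\to Y$.

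\begin{example}\label{E:coeq}
A coequalizer of $u,v$ is a subregular epimorphism. Take the constant diagram with $l_\var=u$ and $r_\var=v$: then (COM) says $f\cdot u=f\cdot v$.
\end{example}

\begin{defi}[\cite{A1}]\label{D:sub}
Let $D$ be a basic diagram on $X$ whose pairs are \emph{isometric}, that is,
$$
d(s,s')=\max\{d(l_\var\cdot s,l_\var\cdot s'),\,d(r_\var\cdot s,r_\var\cdot s')\}
\quad\text{for all } s,s'\colon S\to D_\var .
$$
For $u,v\colon S\to X$ write $u\sim_\var v$ if the pair $(u,v)$ factorizes through $(l_\var,r_\var)$. Then $D$ is a \emph{subcongruence} if the following hold:

(a) Reflexivity: $d(u,v)\leq\var$ implies $u\sim_\var v$.

(b) Symmetry: $u\sim_\var v$ implies $v\sim_\var u$.

(c) Transitivity: $u\sim_\var v$ and $v\sim_{\var'}w$ imply $u\sim_{\var+\var'}w$.

(d) Continuity: the connecting morphisms make $D_\var$ a limit of the sequence $D_{\var+1}\leftarrow D_{\var+1/2}\leftarrow D_{\var+1/3}\leftarrow\cdots$.

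We call $D$ a \emph{kernel diagram} of $f\colon X\to Y$ if for all $u,v$ and $\var$
$$
u\sim_\var v\quad\text{iff}\quad d(f\cdot u,f\cdot v)\leq\var .
$$
A category has \emph{effective subcongruences} if all its subcongruences are kernel diagrams.
\end{defi}

\begin{nota}
Let $\Sigma=(\Sigma_n)_{n\in\N}$ be a signature. A \emph{quantitative algebra} is a $\Sigma$-algebra $A$ with a metric making all operations $\sigma_A\colon A^n\to A$ nonexpanding. By a \emph{homomorphism} we mean any map preserving the operations. The nonexpanding homomorphisms are the \emph{morphisms} of the category $\SMet$ of quantitative algebras, enriched by the supremum metric. Thus surjective morphisms are quotients. Subalgebras always carry the induced metric.
\end{nota}

\begin{remark}\label{R:hom}
Let $A$ be a $\Sigma$-algebra (no metric is needed).

(1) Let $e\colon A\to B$ and $f\colon A\to C$ be homomorphisms into quantitative algebras. If $e$ is surjective and
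$$
d\big(f(x),f(y)\big)\leq d\big(e(x),e(y)\big)\qquad\text{for all }x,y\in A,
$$
then $e(x)\mapsto f(x)$ is a well-defined morphism $B\to C$.

(2) Let $\theta$ be a pseudometric on $A$ such that each set $\{(x,y);\ \theta(x,y)\leq\var\}$ is a subalgebra of $A\times A$. This says that the operations are nonexpanding for $\theta$. By merging the points of distance $0$ we therefore get a quantitative algebra $A/\theta$ and a surjective homomorphism
$$
q\colon A\to A/\theta\quad\text{with}\quad d\big(q(x),q(y)\big)=\theta(x,y).
$$
\end{remark}

\begin{example}\label{E:ker}
For a morphism $e\colon A\to B$ of $\SMet$ the sets
$$
R_\var=\big\{(x,y);\ d\big(e(x),e(y)\big)\leq\var\big\}
$$
are subalgebras of $A\times A$. With the projections and inclusions they form a basic diagram $R(e)$ on $A$. Its pairs are isometric, and $u\sim_\var v$ holds iff $d(e\cdot u,e\cdot v)\leq\var$. So $R(e)$ is a kernel diagram of $e$.

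Moreover, $R(e)$ is a subcongruence in every full subcategory containing $A$ and all $R_\var$. Indeed, (a) holds since $e$ is nonexpanding, (b) and (c) follow from the axioms of a metric, and (d) holds since $R_\var$ is the intersection of the subspaces $R_{\var+1/n}$.
\end{example}

\begin{defi}\label{D:sep}
A full subcategory $\cv$ of $\SMet$ \emph{separates} a quantitative algebra $A$ if
$$
d(x,y)=\sup_h d\big(h(x),h(y)\big)\qquad\text{for all }x,y\in A,
$$
where $h$ ranges over all morphisms from $A$ to algebras of $\cv$. We call $\cv$ a \emph{prevariety} if it contains every algebra it separates.
\end{defi}

\begin{remark}\label{R:sep}
A prevariety containing $B$ contains all subalgebras of $B$ (use the inclusion) and of $B\times B$ (use the two projections).

More generally, a set of morphisms $h$ suffices in the above suprema, so the algebras separated by $\cv$ are those that embed isometrically into a product of algebras of $\cv$. Prevarieties are thus, as usual (see \cite{H}), the classes closed under isomorphisms, products and subalgebras. We do not need this description.
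\end{remark}

\section{Algebras of a Subvarietal Generator}\label{sec3}

Here we prove that a category with reflexive coequalizers and a subvarietal generator is equivalent to a prevariety. Subcongruences play no role in this section.

\begin{nota}\label{N:hat}
Let $G$ be an object of $\ck$ and put $U=\ck(G,-)\colon\ck\to\Met$. We say that $G$ \emph{has tensors} if $U$ has an enriched left adjoint $F=-\otimes G$. We denote its unit by $\eta$, and the transpose of $f\colon M\to UK$ by $\hat f\colon FM\to K$. Thus $f\mapsto\hat f$ is an isometric bijection from $\Met(M,UK)$ to $\ck(FM,K)$ with
$$
U\hat f\cdot\eta=f,\qquad \hat\eta=\id,\qquad g\cdot\hat f=\widehat{Ug\cdot f},\qquad \hat f\cdot Fm=\widehat{f\cdot m}.
$$
For a set $X$, the object $FX$ is the copower of $G$ indexed by $X$.
\end{nota}

\begin{defi}[\cite{A1}]\label{D:gen}
A \emph{subvarietal generator} is an object $G$ with tensors which is

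(1) \emph{abstractly finite}: for a set $X$, each morphism $G\to FX$ factorizes through $FX_0\to FX$ for some finite $X_0\subseteq X$;

(2) a \emph{subregular projective}: $Ue$ is surjective for each subregular epimorphism $e$;

(3) a \emph{subregular generator}: each evaluation morphism $\widehat{\id}\colon FUK\to K$ is a subregular epimorphism.
\end{defi}

\begin{assump}
For the rest of this section, $\ck$ has a subvarietal generator $G$ and reflexive coequalizers (coequalizers of pairs with a common section).
\end{assump}

\begin{constr}\label{C:E}
Let $\Sigma_n$ be the set of all morphisms $\sigma\colon G\to Fn$, where $n=\{0,\dots,n-1\}$. For $K\in\ck$ let $EK$ be the space $UK$ with the operations
$$
\sigma_{EK}(x)=\hat x\cdot\sigma\qquad\text{for $n$-tuples } x\colon n\to UK .
$$
They are nonexpanding because $d(\hat x,\hat y)=d(x,y)$. For $g\colon K\to L$ the map $Eg=Ug$ is a homomorphism because $g\cdot\hat x=\widehat{Ug\cdot x}$. This defines a functor
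$$
E\colon\ck\to\SMet .
$$
We denote by $\ck'$ the full subcategory of all algebras isomorphic to some $EK$.
\end{constr}

\begin{lemma}\label{L:gen}
For every space $M$ the algebra $EFM$ is generated by $\eta[M]$.
\end{lemma}

\begin{proof}
Let $i\colon|M|\to M$ be the identity map. We first show that $Fi$ is a subregular epimorphism. Let $P_\var$ be the set of pairs of distance at most $\var$ in $M$. Apply $F$ to the projections $\pi_1,\pi_2\colon P_\var\to|M|$ and to the inclusions $P_\var\subseteq P_{\var'}$ to get a basic diagram on $F|M|$. For every map $f\colon|M|\to UK$ we have
$$
d(\hat f\cdot F\pi_1,\hat f\cdot F\pi_2)=d(f\cdot\pi_1,f\cdot\pi_2).
$$
So $\hat f$ is compatible iff $f$ is nonexpanding on $M$, that is, iff $\hat f$ factorizes through $Fi$. By transposition $Fi$ is a quotient, since $i$ is one. Hence $Fi$ is a colimit map.

By \ref{D:gen}(2), every element $x\colon G\to FM$ factorizes through $Fi$. By \ref{D:gen}(1) we then have $x=Fm\cdot\sigma$ for some $n\in\N$, $m\colon n\to M$ and $\sigma\in\Sigma_n$. Since $Fm=\widehat{\eta\cdot m}$, this means $x=\sigma_{EFM}(\eta\cdot m)$.
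\end{proof}

\begin{prop}\label{P:ff}
The functor $E$ is fully faithful. Thus $\ck$ is equivalent to $\ck'$.
\end{prop}

\begin{proof}
By \ref{D:gen}(3), the evaluation morphism $e\colon FUK\to K$ is a colimit map of some basic diagram $D$. As $e$ is a quotient, for $f,g\colon K\to L$ we have
$$
d(f,g)=d(f\cdot e,g\cdot e)=d\big(\widehat{Uf},\widehat{Ug}\big)=d(Ef,Eg).
$$
So $E$ preserves distances.

Let $h\colon EK\to EL$ be a morphism, with transpose $\hat h\colon FUK\to L$. The homomorphisms $E\hat h$ and $h\cdot Ee$ both yield $h$ when precomposed with $\eta$. By Lemma \ref{L:gen} they are equal. Therefore
\begin{align*}
d(\hat h\cdot l_\var,\hat h\cdot r_\var)
&=d\big(h\cdot E(e\cdot l_\var),\,h\cdot E(e\cdot r_\var)\big)\\
&\leq d(e\cdot l_\var,e\cdot r_\var)\leq\var .
\end{align*}
Thus $\hat h$ is compatible with $D$, and $\hat h=k\cdot e=\widehat{Uk}$ for some $k\colon K\to L$. That is, $h=Ek$.
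\end{proof}

\begin{prop}\label{P:sep}
$\ck'$ is a prevariety.
\end{prop}

\begin{proof}
Let $A$ be an algebra separated by $\ck'$, and let $M$ be its underlying space. Throughout the proof, $h$ ranges over all morphisms $A\to EK$ with $K\in\ck$. Each of them has a transpose $\hat h\colon FM\to K$. Form the subspace
$$
N=\{(x,y);\ \hat h\cdot x=\hat h\cdot y\ \text{ for all } h\}\subseteq UFM\times UFM
$$
with projections $\pi_1,\pi_2$. The pair $\hat\pi_1,\hat\pi_2\colon FN\to FM$ is reflexive: for $\delta=\langle\eta,\eta\rangle\colon M\to N$ we have $\hat\pi_j\cdot F\delta=\hat\eta=\id$. Let
$$
c\colon FM\to L
$$
be its coequalizer. By transposition, a morphism $g$ merges $\hat\pi_1,\hat\pi_2$ iff $g\cdot x=g\cdot y$ for all $(x,y)\in N$. Hence $c$ merges all pairs in $N$, and every $\hat h$ factorizes through $c$. We prove that the nonexpanding map
$$
w=Uc\cdot\eta\colon A\to EL
$$
is an isomorphism of $\SMet$.

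(1) $w$ is a homomorphism. Given $\sigma\in\Sigma_n$ and $a\colon n\to A$, the pair
$$
\big(\eta(\sigma_A(a)),\ \sigma_{EFM}(\eta\cdot a)\big)
$$
lies in $N$, because $E\hat h$ takes its members to $h(\sigma_A(a))$ and $\sigma_{EK}(h\cdot a)$, which are equal. Applying $Ec$ we get $w(\sigma_A(a))=\sigma_{EL}(w\cdot a)$.

(2) $w$ is surjective. The homomorphism $Ec$ is surjective by Example \ref{E:coeq} and \ref{D:gen}(2). By Lemma \ref{L:gen}, $EL$ is thus generated by $w[A]$, which is a subalgebra by (1).

(3) $w$ preserves distances. For each $h$ we have $\hat h=k\cdot c$ for some $k$, hence $h=Uk\cdot w$. Therefore all $a,b\in A$ fulfil
\[
d(a,b)=\sup_h d\big(h(a),h(b)\big)\leq d\big(w(a),w(b)\big)\leq d(a,b).\qedhere
\]
\end{proof}

\section{Varieties of Quantitative Algebras}\label{sec4}

We now verify that varieties have the three required properties, and then prove the main theorem. We write $TX$ for the ordinary $\Sigma$-algebra of terms over a set $X$, and $\bar f\colon TX\to A$ for the homomorphism extending a map $f\colon X\to A$.

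\begin{defi}[\cite{MPP17,A1}]
A \emph{quantitative equation} has the form $t=_\var t'$, with $t,t'\in TX$ for a finite set $X$. It \emph{holds} in a quantitative algebra $A$ if $d(\bar f(t),\bar f(t'))\leq\var$ for all $f\colon X\to A$. A \emph{variety} is the full subcategory of $\SMet$ on all algebras in which a given set of quantitative equations holds.
\end{defi}

\begin{remark}\label{R:var}
(1) Whether $t=_\var t'$ holds does not depend on the choice of a set $X$, finite or not, containing the variables of $t$ and $t'$. Indeed, given an interpretation of those variables in $A$, the algebra $A$ contains the value of $t$. So it is nonempty, and the interpretation extends to $X$.

(2) Every variety is a prevariety: apply Definition \ref{D:sep} to the elements $\bar f(t)$ and $\bar f(t')$, and use $h\cdot\bar f=\overline{h\cdot f}$.

(3) If $q\colon A\to B$ is a surjective morphism and $A$ lies in a variety, then so does $B$, since every map $X\to B$ lifts along $q$.
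\end{remark}

\begin{prop}\label{P:nec}
Every prevariety $\cv$ has coequalizers and a subvarietal generator.
\end{prop}

\begin{proof}
Let $A$ be a $\Sigma$-algebra and $H$ a class of homomorphisms from $A$ to algebras of $\cv$. Remark \ref{R:hom}(2) applies to
$$
\theta(x,y)=\sup_{h\in H}d\big(h(x),h(y)\big),
$$
and we denote the resulting surjection by $q\colon A\to A/H$. By Remark \ref{R:hom}(1), each $h\in H$ is $q$ followed by a morphism. These morphisms show that $\cv$ separates $A/H$. So $A/H\in\cv$.

(1) \emph{Coequalizers.} Given $u,v\colon B\to A$ in $\cv$, let $H$ consist of all morphisms of $\cv$ merging $u$ and $v$. Then $q$ is nonexpanding and merges $u$ and $v$. Hence it is their coequalizer.

(2) \emph{Subregular epimorphisms of $\cv$ are the surjective morphisms.} Let $e\colon A\to B$ be a surjective morphism of $\cv$. The diagram $R(e)$ of Example \ref{E:ker} lies in $\cv$ by Remark \ref{R:sep}. A morphism $f$ is compatible with it iff $d(f(x),f(y))\leq d(e(x),e(y))$ for all $x,y$. By Remark \ref{R:hom}(1), $e$ is its colimit map.

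Conversely, let $e$ be a colimit map in $\cv$. Write $e=m\cdot e'$, where $m$ is the inclusion of the image of $e$, an algebra of $\cv$. Then $e'$ is compatible too, so $e'=k\cdot e$ for some $k$. From $m\cdot k\cdot e=e$ we get $m\cdot k=\id$. Thus $e$ is surjective.

(3) \emph{The generator.} For a space $M$ put $FM=T|M|/H$, where $H$ consists of the homomorphisms $\bar f$ for all nonexpanding maps $f\colon M\to B$ with $B\in\cv$. The restriction $\eta\colon M\to FM$ of $q$ is nonexpanding, and every such $f$ extends along $\eta$ to a morphism. For morphisms $g,g'\colon FM\to B$ each set $\{x;\ d(g(x),g'(x))\leq\var\}$ is a subalgebra. Since $\eta[M]$ generates $FM$, this gives $d(g,g')=d(g\cdot\eta,g'\cdot\eta)$. So we have natural isometric bijections
$$
\cv(FM,B)\cong\Met(M,B).
$$
Consequently, $G=F1$ represents the forgetful functor, and it has the tensors $FM$. It is abstractly finite because each element of $FX$ is the value of a term, which has finitely many variables. By (2) it is a subregular projective. Since evaluation morphisms are surjective, (2) also shows that it is a subregular generator.
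\end{proof}

\begin{prop}\label{P:eff}
Every variety $\cv$ has effective subcongruences.
\end{prop}

\begin{proof}
Let $D$ be a subcongruence on $A\in\cv$. We apply Definition \ref{D:sub} to morphisms whose domain is the above generator $G$, that is, to elements. Since the pairs $l_\var,r_\var$ are isometric, we can assume that they are the projections of subalgebras $D_\var\subseteq A\times A$. The connecting morphisms are then inclusions. By (a)--(c),
$$
\theta(x,y)=\inf\{\var;\ (x,y)\in D_\var\}\qquad(\inf\emptyset=\infty)
$$
is a pseudometric with $\theta\leq d$. As $\cv(G,-)$ preserves limits, (d) yields
$$
D_\var=\bigcap_{n\geq1}D_{\var+1/n}=\{(x,y);\ \theta(x,y)\leq\var\}.
$$
Remark \ref{R:hom}(2) thus provides a surjective morphism $q\colon A\to A/\theta$. It lies in $\cv$ by Remark \ref{R:var}(3), and $D=R(q)$ is its kernel diagram.
\end{proof}

\begin{theorem}[Ad\'amek \cite{A1}]\label{T:main}
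For a metric-enriched category $\ck$ the following are equivalent:

{\rm(1)} $\ck$ is equivalent to a variety of quantitative algebras.

{\rm(2)} $\ck$ has reflexive coequalizers, effective subcongruences and a subvarietal generator.
\end{theorem}

\begin{proof}
The properties in (2) are invariant under equivalence, and varieties have them by Remark \ref{R:var}(2) and Propositions \ref{P:nec} and \ref{P:eff}.

Assume (2), and use the notation of Section \ref{sec3}. Let $\cv$ be the variety presented by all quantitative equations (with variables from a fixed infinite set) that hold in every $EK$. Then $\ck'\subseteq\cv$. By Proposition \ref{P:ff} it remains to prove that each $A\in\cv$ lies in $\ck'$. Put $X=|A|$.

(a) \emph{There is a surjective morphism $e\colon EFX\to A$.} Let $p\colon TX\to EFX$ and $q\colon TX\to A$ be the homomorphisms extending $\eta$ and $\id_X$, respectively. Both are surjective, $p$ by Lemma \ref{L:gen}. Suppose that terms $t,t'$ fulfil $d(p(t),p(t'))\leq\var$. For every map $f\colon X\to EK$ we have $\bar f=E\hat f\cdot p$, and $E\hat f$ is nonexpanding. So $t=_\var t'$ holds in every $EK$, and therefore in $A$ (see Remark \ref{R:var}(1)). In particular $d(q(t),q(t'))\leq\var$. By Remark \ref{R:hom}(1) there is a morphism $e$ with $q=e\cdot p$, and it is surjective since $q$ is.

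(b) \emph{$A$ embeds into some $EL$.} Consider the diagram $R(e)$ of Example \ref{E:ker}. The subalgebras $R_\var$ of $EFX\times EFX$ lie in $\ck'$ by Proposition \ref{P:sep} and Remark \ref{R:sep}. Thus $R(e)$ is a subcongruence in $\ck'$. Since $E\colon\ck\to\ck'$ is an equivalence, there is a subcongruence $D$ on $FX$ in $\ck$ with isomorphisms $ED_\var\cong R_\var$ under which $El_\var$ and $Er_\var$ become the projections. By effectivity, $D$ is a kernel diagram of some $g\colon FX\to L$. For all elements $x,y\colon G\to FX$ and all $\var$ we get
\begin{align*}
d\big(e(x),e(y)\big)\leq\var
&\iff (x,y)\in R_\var\\
&\iff x\sim_\var y\ \text{ with respect to } D\\
&\iff d(g\cdot x,g\cdot y)\leq\var .
\end{align*}
Hence $d(e(x),e(y))=d(g\cdot x,g\cdot y)$. By Remark \ref{R:hom}(1), the rule $e(x)\mapsto g\cdot x$ defines a morphism $A\to EL$, and it preserves distances.

So $\ck'$ separates $A$, and Proposition \ref{P:sep} gives $A\in\ck'$.
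\end{proof}

Effectivity was used only in step (b). From Propositions \ref{P:ff}, \ref{P:sep} and \ref{P:nec} alone we obtain

\begin{corollary}\label{C:pre}
A metric-enriched category is equivalent to a prevariety of quantitative algebras iff it has reflexive coequalizers and a subvarietal generator.
\end{corollary}

\end{document}
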